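\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\ee}{\boldsymbol{\epsilon}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\title{Flips and Galois descent for Euler sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which linear combinations of motivic Euler sums are motivic multiple zeta values? We give an explicit condition, valid in every depth. Write the combination in terms of $\sharp$ sums whose summation variables have prescribed parities. It descends to level one if its coefficients are unchanged when these parities are flipped on certain intervals. With one adjustment, the condition is also necessary for almost all indices. It contains the families of Glanois and of Murakami, and it shows that Glanois's table of honorary multiple zeta values is complete for almost all indices. We also prove a conjecture of Hirose--Sato and Xu--Zhao on symmetrized Euler sums.
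\end{abstract}

\tableofcontents

\section{Introduction}

For an \textit{index} $\kk=(k_1,\dots,k_r)$ of positive integers and signs $\ee\in\{\pm1\}^r$, the \textbf{Euler sum} and its $\sharp$ version are
\[
\zeta(\kk;\ee)=\sum_{0<n_1<\dots<n_r}\ \prod_{i}\frac{\epsilon_i^{n_i}}{n_i^{k_i}},
\qquad
\zeta^\sharp(\kk;\ee)=\sum_{0<n_1\le\dots\le n_r}2^{\#\{n_1,\dots,n_r\}}\prod_{i}\frac{\epsilon_i^{n_i}}{n_i^{k_i}} .
\]
The \textit{weight} is $|\kk|=\sum k_i$ and the \textit{depth} is $r$. An entry with sign $-1$ is also written $\overline{k}$. We work with the motivic versions of these numbers, shuffle regularized when they diverge. They span an algebra $\HH^2$, which contains the algebra $\HH^1$ of motivic multiple zeta values (MZV). An element of $\HH^2$ is \textbf{unramified} if it lies in $\HH^1$. Its period is then a rational combination of MZV, an \textit{honorary} MZV in Broadhurst's terminology \cite{Bro}.

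Glanois \cite{Gl} gave a recursive criterion for this property, in terms of the coaction. With it she proved that $\zeta^\sharp$ is unramified when all its entries lie in $\{1,\overline2,3,\overline4,\dots\}$, and she tabulated unramified Euler sums up to depth $5$. The criterion has since been applied family by family: by Murakami to multiple $t$-values with entries at least $2$ \cite{Mu} (see also \cite{Ch,CHS}), and by Xu and Zhao to periodic Euler sums \cite{XZ1} and to sums with prescribed parities, which they classify up to depth $3$ \cite{XZ2,XZ3}. Our aim is to solve the recursion once, for arbitrary linear combinations and in arbitrary depth.

The answer is simplest in the following coordinates. A \textit{labelled word} is a word $w=y_{k_1,t_1}\cdots y_{k_r,t_r}$, also written $(\kk;\tb)$, with \textit{labels} $t_i\in\mathbb{Z}/2$. Put
\[
M^\sharp(w)=2^{-r}\sum_{\ee}\prod_i\epsilon_i^{t_i}\ \zeta^{\sharp,\mm}(\kk;\ee).
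\]
This is the motivic version of the $\sharp$ sum restricted to $n_i\equiv t_i \pmod 2$. Every element of $\HH^2$ has the form
\[
Z(c)=\sum_w c(w)\,M^\sharp(w)
\]
for a finitely supported function $c$ with rational values. Let $q(w)=\sum(k_i-1)$, and call $w$ \textit{even} or \textit{odd} according to the parity of $q(w)$. The \textit{flip} $\widetilde w$ of $w$ is obtained by changing all its labels.

\begin{defi}\label{def}
A factorization $uvu'$ of a labelled word is \textit{flippable} if:
\begin{itemize}
\item[(F1)] $v$ is even;
\item[(F2)] $v$ contains both labels, or $v$ is a single letter $y_{1,t}$;
\item[(F3)] $u'$ is empty, or $uu'$ contains both labels, or $u$ is even and $u'$ contains the label $1$.
\end{itemize}
Put $\Delta(u,v,u')=c(uvu')-c(u\widetilde vu')$. The function $c$ is \textbf{flip-invariant} if $\Delta$ vanishes on all flippable factorizations. It is \textbf{balanced} if the same holds with one exception: when $u'$ is empty and $u=y_{k,t}$ with $k$ even, we only ask that
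\begin{equation}\label{eq:exc}
\Delta(y_{k,0},v,\emptyset)=(2^k-1)\,\Delta(y_{k,1},v,\emptyset).
\end{equation}
\end{defi}

\paragraph{Main Results:}
\begin{itemize}
\item[$(i)$] The condition is always sufficient.
\begin{theo}\label{A}
If $c$ is balanced, then $Z(c)$ is unramified.
\end{theo}
Glanois's theorem is the case $c(\kk;\tb)=(-1)^{\sum(k_i-1)t_i}$. Murakami's follows from the case where $c$ is supported on $\tb=(1,\dots,1)$.

\item[$(ii)$] It is almost always necessary. A \textit{contraction} of $\kk$ is an index obtained by replacing some commas (possibly none) by plus signs. We call $\kk$ \textit{$C$-spread} if the sums $k_i+\dots+k_j$ $(i\le j)$, together with $0$, are pairwise more than $C$ apart. In a given depth, \textit{almost all} indices, meaning a set of natural density one, are $C$-spread. Let $\FF_n$ be the span of the motivic Euler sums of depth at most $n$.
\begin{theo}\label{B}
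For every $r$ there is a constant $C(r)$ with the following property.
\begin{itemize}
\item[(a)] If $\kk$ is $C(r)$-spread of depth $r$ and $c$ is supported on words of index $\kk$, then
\[
c\text{ is balanced}\iff Z(c)\in\HH^1\iff Z(c)\in\HH^1+\FF_{r-1}.
\]
\end{itemize}
Moreover, different depths can be mixed when the coefficients do not depend on $\kk$:
\begin{itemize}
\item[(b)] Fix the parities of $k_1,\dots,k_r\ge2$, and fix a rational coefficient for each way of contracting $\kk$ and labelling the result. This defines functions $c_\kk$. If they are flip-invariant, $Z(c_\kk)$ is unramified for all $\kk$. If not, it is ramified for almost all $\kk$.
\end{itemize}
\end{theo}
Section 6 draws three consequences, each for almost all indices. In depth at least $5$, the only unramified Euler sums are the MZV. In depth at least $4$, the only unramified sums with prescribed parities are those with all variables even or all variables odd. If the number of even entries is even and at least $6$, every unramified combination of a given index is, modulo lower depth, a combination of an MZV, a $t$-value and Glanois's $\sharp$ sum.

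\item[$(iii)$] Write $\zeta^\mm_a$ for the motivic Euler sum whose iterated integral is preceded by $a$ zeros. The following was conjectured by Xu and Zhao \cite[Conjecture 1.4]{XZ1}, under the extra assumption that $1$ is not both a $u_i$ and a $v_j$. They attribute the case $a=0$, for real numbers, to Hirose and Sato.
\begin{theo}\label{C}
For $a\ge0$ and $u_i,v_i\in\{1,\overline2,3,\overline4,\dots\}$, both of the following are unramified:
\[
\sum_{\substack{\alpha\in\mathfrak S_\ell\\ \beta\in\mathfrak S_\ell}}\zeta_a^\mm(u_{\alpha(1)},v_{\beta(1)},\dots,u_{\alpha(\ell)},v_{\beta(\ell)}),
\qquad
\sum_{\substack{\alpha\in\mathfrak S_\ell\\ \beta\in\mathfrak S_{\ell-1}}}\zeta_a^\mm(u_{\alpha(1)},v_{\beta(1)},\dots,v_{\beta(\ell-1)},u_{\alpha(\ell)}).
\]
\end{theo}
\end{itemize}

\noindent\textsc{Remarks}
\begin{itemize}
\item Theorem \ref{B} needs some hypothesis on $\kk$, since Theorem \ref{C} gives unramified Euler sums $\zeta^\mm(u,v,u,v,\dots)$ in every depth. We do not classify the descents with small or nearly equal entries, so we do not obtain a complete list of honorary MZV.
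\item By the period map, Theorems \ref{A} and \ref{C} give identities between real numbers. The ramification statements are motivic. They would pass to real numbers under Grothendieck's period conjecture.
\item The discovery that $\sharp$ sums have a parity-preserving coaction is due to Glanois \cite[\S3.3, Appendix A]{Gl}, who derives it from the octagon relation. We use instead the symmetry $z\mapsto1/z$, which also underlies the parity theorem \cite{Pa}. The converse rests on a different tool, the bound of Brownawell and Masser for vanishing sums in function fields.
\end{itemize}

\paragraph{\texttt{Contents}:}
Section 2 recalls the motivic facts that we use. Section 3 computes the coaction on the $M^\sharp(w)$. Theorems \ref{A} and \ref{C} are proved in Section 4, and Theorem \ref{B} in Section 5. Section 6 gives the classifications.

\section{Motivic Background}

We refer to \cite{DG,Br,De} and \cite[\S2]{Gl} for this section.

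\subsection{Derivations and ramification}

Let $\LL$ be the quotient of $\HH^2_{>0}$ by $\zeta^\mm(2)$ and by products. For odd $m$, the coaction of Goncharov and Brown \cite{Go1,Br} gives a map $D_m:\HH^2\to\LL_m\otimes\HH^2$, which sends $I^\mm(a_0;a_1,\dots,a_n;a_{n+1})$ to
\begin{equation}\label{eq:D}
\sum_p I^{\mathfrak l}(a_p;a_{p+1},\dots,a_{p+m};a_{p+m+1})\otimes I^\mm(a_0;a_1,\dots,a_p,a_{p+m+1},\dots,a_n;a_{n+1}).
\end{equation}
A linear form $\sigma$ on $\LL_m$ defines a derivation $(\sigma\otimes1)D_m$ of $\HH^2$. We denote it by $\sigma$ too, and call it a \textit{motivic derivation} of degree $m$. In depth one,
\begin{equation}\label{eq:depth1}
M^\sharp(y_{k,1})=(2^k-1)M^\sharp(y_{k,0})=(2-2^{1-k})\zeta^\mm(k)\quad(k\ge2),\qquad M^\sharp(y_{1,t})=-(-1)^t\log^\mm2 .
\end{equation}
For each odd $m$ we fix $\sigma_m$ with $\sigma_mM^\sharp(y_{m,0})=1$. We set
\[
\lambda_0(m)=1,\qquad\lambda_1(m)=2^m-1\quad(m\ge2),\qquad\lambda_t(1)=(-1)^t,
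\]
so that $M^\sharp(y_{m,t})=\lambda_t(m)M^\sharp(y_{m,0})$ for all $m\geq 1$.

\begin{theo}[{Glanois \cite[Corollary 2.4]{Gl}}]\label{crit}
An element $Z\in\HH^2$ lies in $\HH^1$ if and only if $\sigma_1Z=0$ and $\sigma Z\in\HH^1$ for every motivic derivation $\sigma$.
\end{theo}

\subsection{Generating series and inversion}

Attach a letter $e_0$ to $dz/z$ and a letter $e_\eta$ to $dz/(\eta-z)$, for $\eta=\pm1$. Let $\Phi$ be the generating series of motivic iterated integrals from $0$ to $1$. Its coefficient at $e_0^ae_{\eta_1}e_0^{k_1-1}\cdots e_{\eta_r}e_0^{k_r-1}$ is $\zeta_a^\mm(\kk;\ee)$, where $\epsilon_i=\eta_i\eta_{i+1}$ and $\eta_{r+1}=1$.

Let $\sigma$ have degree $m$. Applying $\sigma$ to the weight $m$ integrals from $0$ to $\eta$ gives a Lie polynomial $\psi_\eta$ of degree $m$. The polynomials $\psi_1$ and $\psi_{-1}$ are exchanged by $e_1\leftrightarrow e_{-1}$. For $\sigma=\sigma_1$ we have $\psi_\eta=e_{-\eta}$. Put $\psi_0=0$. Modulo products, integrals are additive under composition of paths, so the integrals from $\alpha$ to $\beta$ give $\psi_\beta-\psi_\alpha$. Hence \eqref{eq:D} reads
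\begin{equation}\label{eq:Ihara}
\sigma\Phi=\delta\Phi+\Phi\psi_1,
\end{equation}
where $\delta$ is the derivation with $\delta e_0=0$ and $\delta e_\eta=[\psi_\eta,e_\eta]$.

Let $e_\infty=e_1+e_{-1}-e_0$. The map $z\mapsto 1/z$ induces the involution $\iota$ which exchanges $e_0$ and $e_\infty$ and fixes $e_{\pm1}$. The unipotent motivic Galois group acts on the de Rham fundamental groupoid with tangential base points at $0,\pm1,\infty$. This action fixes the local monodromy generators, commutes with $z\mapsto1/z$, and does not depend on the signs of the tangent vectors \cite[\S5]{DG}. Let $\psi_\infty$ be the effect of $\sigma$ on the canonical path from $0$ to $\infty$. Its effect on the path from $\infty$ to $\eta$ is $\iota\psi_\eta$. Therefore
\begin{equation}\label{eq:inv}
\psi_\infty=\psi_\eta-\iota\psi_\eta\quad(\eta=\pm1),\qquad\delta e_\infty=[\psi_\infty,e_\infty].
\end{equation}

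\section{Coaction on labelled words}

\subsection{Change of letters}

Define new letters $X,\sa,\sbb$ by
\[
e_\eta=\sa+\eta\sbb,\qquad e_0=\sa+X,\qquad e_\infty=\sa-X .
\]
Then $\iota$ changes the sign of $X$ and fixes $\sa,\sbb$. We identify the labelled word $(\kk;\tb)$ with the word $c_1X^{k_1-1}\cdots c_rX^{k_r-1}$, where $c_i=\sa$ if $t_i=t_{i-1}$ and $c_i=\sbb$ otherwise, with $t_0=0$. So each run of $X$'s is labelled by the parity of the number of $\sbb$'s before it. From now on, products of labelled words mean concatenation of the letters $y_{k,t}$.

Let $x$ be a scalar variable. Let $\pi_x$ be the projection onto the span of labelled words along the right ideal generated by $e_0-x$. It is computed by
\[
\pi_x(Xw)=x\,\pi_x(w)-\sa w .
\]
Write $G_x=\pi_x\Phi=\sum_wM_x^\sharp(w)\,w$. In the letters $e_0,\sa,\sbb$, the coefficient of $e_0^ac_1e_0^{k_1-1}\cdots c_re_0^{k_r-1}$ in $\Phi$ is $\sum_{\ee}\prod\epsilon_i^{t_i}\zeta_a^\mm(\kk;\ee)$. Substituting $e_0=\sa+X$ sums these coefficients over all contractions of neighbours with equal labels. Hence
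\begin{equation}\label{eq:sharp}
\sum_{\tb}\prod_i\epsilon_i^{t_i}\,M_x^\sharp(\kk;\tb)=\sum_{a\ge0}x^a\sum_{(\lb;\ee')}2^{\operatorname{depth}\lb}\,\zeta_a^\mm(\lb;\ee'),
\end{equation}
where $(\lb;\ee')$ runs over the contractions of $(\kk;\ee)$, signs being multiplied. At $x=0$ the right side is $\zeta^{\sharp,\mm}(\kk;\ee)$, so $M_0^\sharp=M^\sharp$.

\subsection{Structure of the derivations}

\begin{lemm}\label{struct}
Let $\sigma$ be a motivic derivation of degree $m$. Then
\[
\sigma G_x=\partial G_x+\rho\,G_x,
\]
where $\rho$ is a $\Q[x]$-combination of nonempty labelled words and $\partial$ is a derivation of the free algebra on the $y_{k,t}$. They have the following properties.
\begin{itemize}
\item[(P1)] $\partial$ commutes with the flip.
\item[(P2)] Every word of $\partial y_{k,t}$ has the same parity as $y_{k,t}$.
\item[(P3)] Every word of $\partial y_{k,t}$ has at least two letters, and contains the label $t$.
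\item[(P4)] Every word of $\partial y_{1,t}$ contains both labels.
\item[(P5)] For $x=0$, the words of $\rho$ have weight $m$, and the odd ones contain the label $0$.
\end{itemize}
\end{lemm}

\begin{proof}
By \eqref{eq:inv}, the part of $\psi_\eta$ of odd degree in $X$ is $\chi=\psi_\infty/2$. It does not depend on $\eta$, so it has even degree in $\sbb$. Thus
\[
\psi_\eta=\varphi_0+\eta\varphi_1+\chi,
\]
where $\varphi_j$ has even degree in $X$ and degree $\equiv j \pmod 2$ in $\sbb$. Put $\varphi=\varphi_0+\varphi_1$. No word of $\psi_1$ is a power of $X$.

The derivation $\delta'=\delta-\operatorname{ad}\chi$ sends $e_0$ to $-[\chi,e_0]$ and, by \eqref{eq:inv}, $e_\infty$ to $[\chi,e_\infty]$. So
\[
\delta'X=[\sa,\chi],\qquad\delta'\sa=[\varphi_0,\sa]+[\varphi_1,\sbb],\qquad\delta'\sbb=[\varphi_0,\sbb]+[\varphi_1,\sa].
\]
The operator in \eqref{eq:Ihara} preserves the right ideal generated by $e_0-x$. Hence, with products taken in the letters $X,\sa,\sbb$,
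\begin{equation}\label{eq:G}
\sigma G_x=\pi_x\big(\delta'G_x+G_x\varphi+\chi G_x\big).
\end{equation}

Given a word $W=X^{i_0}c_1X^{i_1}\cdots c_jX^{i_j}$, label its $j+1$ runs so that the label changes exactly at each $\sbb$. This gives a labelled word of index $(i_0+1,\dots,i_j+1)$. Call it ${}_t\langle W\rangle$ if the first label is $t$, and $\langle W\rangle_t$ if the last label is $t$.

When $\delta'$ acts on a letter $\sa$ or $\sbb$, it inserts $\varphi$ before it or $-\varphi$ after it. The letter is adjusted so that the parity of the number of $\sbb$'s is preserved. The action on $X$ also preserves this parity. So the labels of all other runs are unchanged. We assign each insertion to the run in which it takes place, and we assign the term $G_x\varphi$ to the last run. This gives the derivation
\begin{equation}\label{eq:partial}
\partial y_{k,t}={}_t\langle X^{k-1}\varphi\rangle-\langle\varphi X^{k-1}\rangle_t+{}_t\langle\delta'(X^{k-1})\rangle .
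\end{equation}
What remains of \eqref{eq:G} is the insertion of $\varphi+\chi$ at the very beginning. It gives $\rho G_x$ with $\rho=\pi_x(\psi_1)$.

Properties (P1)--(P3) are visible in \eqref{eq:partial}, since $\varphi$ is even and $\delta'X$ is odd in $X$. For $k=1$, the words with constant labels come from words of $\varphi$ without $\sbb$, and they cancel. This is (P4). Finally, a word with all labels $1$ begins with $\sbb$ and has no other $\sbb$. As $\pi_0(Xw)=-\sa w$, it can only come from the same word in $\psi_1$. That word belongs to $\varphi_1$, so it is even. This is (P5).
\end{proof}

\subsection{Depth graded derivations}

The part of $\psi_1$ of degree one in $\sa,\sbb$ is $(\operatorname{ad}X)^{m-1}(\lambda_0(m)\sa+\lambda_1(m)\sbb)$ when $\sigma=\sigma_m$. Put $M_\tb=\sum_\kk M^\sharp(\kk;\tb)\prod x_i^{k_i-1}$, and let $M_\tb^{\hat\imath}$ be the series of depth $r-1$ in which $t_i$ and $x_i$ are omitted. With $x_0=0$ and $t_0=0$, the formulas for $\partial$ and $\rho$ give the usual depth graded coaction:
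\begin{equation}\label{eq:gr}
\sigma_mM_\tb\equiv\sum_{i=1}^{r}\lambda_{t_i+t_{i-1}}(m)(x_i-x_{i-1})^{m-1}M_\tb^{\hat\imath}-\sum_{i=1}^{r-1}\lambda_{t_i+t_{i+1}}(m)(x_i-x_{i+1})^{m-1}M_\tb^{\hat\imath}
\end{equation}
modulo $\FF_{r-2}$. For $m=1$ we have $\psi_1=\sa-\sbb$, so \eqref{eq:gr} is an exact equality, and it also holds for $M_x^\sharp$.

\section{Unramified combinations}

\subsection{Proof of Theorem \ref{A}}

By Lemma \ref{struct}, $\sigma Z(c)=Z(c')$, where $c'(w)=c(\partial w)+c(\rho w)$ and $c$ is extended linearly. By Theorem \ref{crit} and induction on the weight, it suffices to prove two claims.

\medskip\noindent\texttt{Claim 1}: \textit{If $c$ is balanced, so is $c'$.}

Let $uvu'$ be flippable. We expand $c'(uvu')-c'(u\widetilde vu')$, and find three kinds of terms.
\begin{itemize}
\item[$\cdot$] \textit{$\partial$ acts on $v$.} By (P1) we get a combination of differences $\Delta(u,v_1,u')$, with $v_1$ a word of $\partial v$ and coefficients independent of $u,u'$. The word $v_1$ is even by (P2). It contains both labels, by (P3) or (P4). So these differences vanish, or satisfy \eqref{eq:exc} in the exceptional case.
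\item[$\cdot$] \textit{$\partial$ acts on $u$ or on $u'$.} By (P2) and (P3), parities are preserved and no label disappears, so the new factorization is flippable. It is not exceptional, because the factor acted upon now has at least two letters. These terms vanish.
\item[$\cdot$] \textit{Terms $\Delta(pu,v,u')$, with $p$ a word of $\rho$.} Condition (F3) is clearly preserved, except perhaps when $p$ is odd and the third alternative of (F3) was used. In that case $u'$ contains the label $1$ and $p$ contains the label $0$ by (P5), so the second alternative holds. The factorization is not exceptional, since $p$ has odd weight. These terms vanish too.
\end{itemize}

\noindent\texttt{Claim 2}: \textit{If $c$ is balanced, $\sigma_1Z(c)=0$.}

Let $t^-$ be the last label of $u$, or $0$ if $u$ is empty, and let $t^+$ be the first label of $u'$. By \eqref{eq:gr},
\begin{equation}\label{eq:s1}
\sigma_1Z(c)=\sum_{u,u'}\big((-1)^{t^-}-(-1)^{t^+}\big)\,\Delta(u,y_{1,0},u')\,M^\sharp(uu'),
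\end{equation}
where $(-1)^{t^+}$ is read as $0$ if $u'$ is empty. Whenever the first factor is nonzero, (F3) holds. So only the exceptional terms remain. For each even $k$ they are
\[
\Delta(y_{k,0},y_{1,0},\emptyset)M^\sharp(y_{k,0})-\Delta(y_{k,1},y_{1,0},\emptyset)M^\sharp(y_{k,1}),
\]
which is zero by \eqref{eq:exc} and \eqref{eq:depth1}.\qed

\medskip\noindent\texttt{Example}: Suppose that all entries of $\kk$ are at least $2$, that $k_1,\dots,k_i$ are odd, and that $|\kk|-r$ is odd. The labelling whose only $1$ is in position $i$ has no flippable factorization. So the $\sharp$ sum over $n_i$ odd and all other $n_j$ even is unramified, in any depth.

\begin{lemm}\label{zeros}
If all entries of $(\kk;\ee)$ lie in $\{1,\overline2,3,\overline4,\dots\}$, the series \eqref{eq:sharp} lies in $\HH^1[[x]]$.
\end{lemm}

\begin{proof}
Here $\epsilon_i=(-1)^{k_i-1}$, so $c(\kk;\tb)=\prod\epsilon_i^{t_i}$ is invariant under the flip of \textit{every} even factor. By (P1) and (P2), this stronger property passes from $c$ to $c'$, whatever $\rho$ is. It also makes every term of \eqref{eq:s1} vanish. So the same induction applies with $M_x^\sharp$ in place of $M^\sharp$ and coefficients in $\Q[x]$.
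\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $R$ be the vector space with basis the signed entries $(k,\epsilon)$, with the product $(k,\epsilon)(k',\epsilon')=(k+k',\epsilon\epsilon')$. It is $\mathbb Z/2$-graded by the character $(-1)^k\epsilon$, and its odd part is spanned by $1,\overline2,3,\overline4,\dots$. Let $\mathfrak h$ be the space of words in signed entries, with the stuffle product $*$. For $w\in\mathfrak h$ put $\zeta_x(w)=\sum_ax^a\zeta_a^\mm(w)$. Let $w^\sharp$ be the sum of the contractions of $w$, each weighted by $2^{\rm depth}$. Let $d$ delete the last entry of a word if that entry is $1$, and send all other words to $0$. It is a derivation of $(\mathfrak h,*)$. Define
\[
\mathcal B=\{w\in\mathfrak h:\ \zeta_x(d^jw)\in\HH^1[[x]]\text{ for all }j\ge0\}.
\]

\noindent\texttt{Claim}: \textit{$\mathcal B$ is a subalgebra of $(\mathfrak h,*)$.}

The regularized double shuffle relations are motivic (\cite{Ra,Go2}; see \cite[\S3.1]{Gl}). They say that $w\mapsto\sum_j\gamma_j\zeta^\mm(d^jw)$ is a $*$-homomorphism, for certain polynomials $\gamma_j$ in the $\zeta^\mm(n)$, $n\geq 2$, with $\gamma_0=1$. By the shuffle regularization formula \cite[\S2.2]{Gl}, $\zeta_x=\zeta^\mm\circ S_x$, where $S_x$ acts on each entry by
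\[
(k,\epsilon)\mapsto\sum_{i\ge0}\binom{k+i-1}{i}(-x)^i\,(k+i,\epsilon).
\]
This is the substitution $n^{-k}\mapsto(n+x)^{-k}$. So $S_x$ is a $*$-homomorphism, and it commutes with $d$. Hence $\zeta_x^*=\sum_j\gamma_j\,\zeta_x\circ d^j$ is a $*$-homomorphism. By triangularity, $\mathcal B$ is unchanged if $\zeta_x$ is replaced by $\zeta_x^*$ in its definition. The claim follows from the Leibniz rule.

\medskip
The algebra $\mathcal B$ contains every single entry of weight at least $2$. By Lemma \ref{zeros} and the identity $d(w^\sharp)=2(dw)^\sharp$, it also contains $w^\sharp$ for every word $w$ in odd elements of $R$.

We conclude with the generating series calculus of \cite{HI,Ya}, applied to matrices. Let $N$ be a matrix whose coefficients are power series over $R$ without constant term. Put $P(N)=\sum_{r\ge0}N^{\otimes r}$, where matrices are multiplied and their coefficients are concatenated. This is the formal version of the ordered product $\prod_{n\geq 1}(1+N(n))$. For a scalar $\nu$, the definitions of $*$ and $\sharp$ give
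\[
P(\nu)*P(N)=P\big((1+\nu)(1+N)-1\big),\quad P(\nu)=\exp_*\log(1+\nu),\quad P(A)^\sharp=P\Big(\frac{1+A}{1-A}-1\Big).
\]
With variables $\xi_i,\xi_i'$, take
\[
U=\sum\xi_iu_i,\quad V=\sum\xi'_iv_i,\quad N=\begin{pmatrix}0&U\\V&0\end{pmatrix},\quad s=\sqrt{1-UV},\quad A=\frac N{1+s}.
\]
Then $A^2=(1-s)/(1+s)$, so $(1+A)/(1-A)=(1+N)/s$. Therefore
\[
P(N)=\exp_*(\log s)*P(A)^\sharp .
\]
The series $\log s$ involves only single entries of weight at least $2$. The coefficients of $A$ are odd, because $s$ is even. So all coefficients of $P(N)$ lie in $\mathcal B$. The two sums of words in Theorem \ref{C} are coefficients of multilinear monomials in the first row of $P(N)$.\qed

\section{The converse}

Throughout this section $\kk$ is $C$-spread of depth $r$, with $C$ to be chosen. We assume that $c$ is supported on contractions of $\kk$ of one depth $n\ge2$, and that
\[
Z(c)\in\HH^1+\FF_{n-1}.
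\]

\subsection{A polynomial identity}

Fix $h\in\{1,\dots,n\}$. Let $m_1,\dots,m_n$ have sum $|\kk|$, with $m_j$ odd for $j<n$, $m_h=1$, and $m_j\ge2$ for $j\ne h$. The operator $\sigma_{m_{n-1}}\cdots\sigma_{m_1}$ kills the weight $|\kk|$ part of $\FF_{n-1}$, since each factor lowers the depth. It also kills that of $\HH^1$. For $h<n$ this is Theorem \ref{crit}, and for $h=n$ it holds because $\HH^1$ is zero in weight one. So it kills $Z(c)$.

On the other hand, iterating \eqref{eq:gr} writes the result as an explicit multiple of $M^\sharp(y_{m_n,0})\ne0$. The terms are indexed by \textit{histories}. We start from vertices $0,1,\dots,n$ on a line. At step $j=1,\dots,n$, a remaining vertex $i_j\ne0$ is removed and \textit{attached} to a neighbouring remaining vertex $i'_j$. The step has sign $+$ if $i'_j<i_j$ and sign $-$ otherwise. The steps are the edges of a tree on $\{0,\dots,n\}$. Given labels $\tb$, with $t_0=0$, put $\tau_j=t_{i_j}+t_{i'_j}$. Step $j$ contributes the factor $\pm\lambda_{\tau_j}(m_j)(x_{i_j}-x_{i'_j})^{m_j-1}$.

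Multiply by $\prod_{j\ne h}s_j^{m_j-1}/(m_j-1)!$ and sum over the $m_j$. With $z=s_j(x_{i_j}-x_{i'_j})$, the factor of step $j$ becomes, up to its sign,
\[
\begin{array}{c|cc}
&\tau_j=0&\tau_j=1\\\hline
j\ne h,\ j<n&\cosh z-1&2\cosh2z-\cosh z-1\\
j\ne h,\ j=n&e^z-1&2e^{2z}-e^z-1\\
j=h&1&-1
\end{array}
\]
Write it as $\sum_\theta\mu_j(\tau_j,\theta)e^{\theta z}$, with $\theta\in\{0,\pm1,\pm2\}$. Extracting the coefficient of $\prod x_i^{l_i-1}$ for each word $(\lb;\tb)$, we obtain
\begin{equation}\label{eq:poly}
\sum_{\lb,\tb}\ \sum_{\text{histories}}\ \sum_{\theta_1,\dots,\theta_n}\pm\,c(\lb;\tb)\prod_j\mu_j(\tau_j,\theta_j)\prod_{i=1}^n\frac{P_i^{\,l_i-1}}{(l_i-1)!}=0,
\end{equation}
where $P_i=\sum_{i_j=i}\theta_js_j-\sum_{i'_j=i}\theta_js_j$ and $\theta_h=0$.

\subsection{Separating the terms}

We use the following case of \cite[Theorem B]{BM}. Suppose that $f_1+\dots+f_N=0$ in $\mathbb C(z)$, that no proper subsum vanishes, and that all zeros and poles of the $f_i$ lie in a finite subset $S$ of $\mathbb P^1$. Then each $f_i/f_j$ has degree at most $\binom{N-1}2|S|$.

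In \eqref{eq:poly}, the number of terms and the number of linear forms are bounded in terms of $r$. Restrict to a generic line, on which non-proportional forms have distinct zeros. We get a constant $B=B(r)$ such that the nonzero terms of \eqref{eq:poly} split into vanishing subsums of pairwise \textit{close} terms. Here two terms are close if the multiplicities in them of each linear form, taken up to a scalar, differ by at most $B$. We set $C(r)=B+2$.

We now choose particular terms. Fix a contraction $\lb$ of depth $n$. Split $\{1,\dots,n\}$ into consecutive intervals $L,I,R$, where $I$ is even and contains two vertices $i,i+1$. Choose $p\in L$ and $p'\in R$ when these sets are nonempty. To \textit{collapse} an interval onto one of its vertices means to remove the others from the ends inwards, attaching each to the next. Consider this history:
\begin{enumerate}
\item Collapse $L$ onto $p$, $R$ onto $p'$, $I\cap[1,i]$ onto $i$, and $I\cap[i+1,n]$ onto $i+1$.
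\item Attach $i+1$ to $i$. Call this step $j_0$.
\item Optionally, and only if $L$ is nonempty and even, attach $p$ to $0$. We call this the \textit{early} variant.
\item Attach $i$ to its left neighbour. This is step $h$.
\item Attach the remaining vertices to their left neighbours, from right to left.
\end{enumerate}
Take any $\theta_j\in\{1,2\}$ for $j\ne h$, and let $T=\prod_v P_v^{l_v-1}$ be the resulting product.

Deleting the vertex $0$ and the edge $h$ cuts the tree into \textit{components}. These are $I$ and $L\cup R$, or $I$, $L$ and $R$ in the early variant; empty sets are ignored. For a component $S$, let $E_S$ be the set of steps $j\ne h$ which remove a vertex of $S$.

\begin{lemm}\label{rigid}
A nonzero term $T'$ of \eqref{eq:poly} which is close to $T$ is proportional to $T$. Such terms differ from $T$ only as follows, apart from their labels:
\begin{itemize}
\item[$\cdot$] step $j_0$ may attach $i$ to $i+1$, with $\theta_{j_0}$ negated, and step $h$ may attach the survivor to either neighbour;
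\item[$\cdot$] for each component $S$, the $\theta_j$ with $j\in E_S$ may be multiplied by a common factor;
\item[$\cdot$] if $|I|=2$, then $\lb$ may be replaced by a contraction which agrees with it outside $I$.
\end{itemize}
\end{lemm}

\begin{proof}
All exponents exceed $B$, so $T$ and $T'$ involve the same linear forms. In particular $\theta_j\ne0$ in $T'$ for all $j\ne h$. In either term, the form of a vertex involves exactly the variables of its edges other than $h$. Hence two vertices have proportional forms only when they make up the whole part of the tree cut off from $0$ by the edge $h$. Call them a \textit{floating pair}. They are consecutive, and their edge precedes $h$. Counting forms, $T'$ has a floating pair exactly when $T$ has one, that is, when $|I|=2$.

Suppose that $|I|=2$ and that the floating pair of $T'$ has an edge $j_1\ne j_0$. The variable $s_{j_1}$ occurs in no form but $s_{j_1}$ itself. So in $T$, step $j_1$ attaches some vertex $p^*$ to $0$. Comparing exponents, and using that $\kk$ is spread, $p^*$ covers the same interval of $\kk$ as the floating pair of $T'$. In the same way, step $j_0$ of $T'$ attaches to $0$ a vertex which covers the same interval of $\kk$ as $I$. Now a vertex attached to $0$ before step $h$ lies to the left of the floating pair. So each of these two intervals lies to the left of the other, which is absurd. Thus $j_1=j_0$.

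Every other form belongs to one vertex of $T$ and one vertex of $T'$. Their exponents differ by at most $B$, so they cover the same interval of $\kk$. This gives the assertion on $\lb$, and the proportionality. It also shows that each step $j\ne h$ has the same endpoints in both terms. For $j\ne j_0,h$, one of these endpoints is $0$ or has a later edge other than $h$. That endpoint cannot be the removed one, so the direction of the step is the same too. Finally, the forms of two vertices joined by an edge are rescaled by the same factor, which is therefore constant on each component.
\end{proof}

Hence the terms of \eqref{eq:poly} proportional to $T$ have sum zero. Let us compute this sum.

The choices at steps $j_0$ and $h$ give the factor
\[
\big((-1)^{t_i}-(-1)^{t_{i+1}}\big)\big((-1)^{t^-}-(-1)^{t^+}\big).
\]
Here $t^-=t_p$, except that $t^-=0$ if $L$ is empty or in the early variant. Likewise $t^+=t_{p'}$, and $(-1)^{t^+}$ is read as $0$ if $R$ is empty.

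Rescaling a component $S$ by $\kappa$ multiplies $T$ by $\kappa^{q(S)}$, where $q(S)=\sum_{v\in S}(l_v-1)$. Negative $\kappa$ contribute nothing if $n\in E_S$. Otherwise $S$ is even, and they double the result. Put $g_1(\tau)=(-1)^\tau$, and let $g_2(0)=0$, $g_2(1)=2$. Up to a nonzero constant, $S$ contributes
\[
F_S=\begin{cases}
\prod_{j\in E_S}g_{\theta_j}(\tau_j)&\text{if $\theta$ is not constant on $E_S$,}\\[2pt]
\prod_{j\in E_S}g_1(\tau_j)+2^{q(S)}\prod_{j\in E_S}g_2(\tau_j)&\text{if it is constant.}
\end{cases}
\]

Finally, put $c^*(\tb)=c(\lb;\tb)$ if $|I|\ge3$. If $|I|=2$, put
\begin{equation}\label{eq:cstar}
c^*(\tb)=\sum_{\lb'}(-1)^{l'_i}\binom{q(I)}{l'_i-1}c(\lb';\tb),
\end{equation}
summed over the contractions of depth $n$ which agree with $\lb$ outside $I$. We have shown that, for all choices of $\theta$,
\begin{equation}\label{eq:test}
\sum_\tb c^*(\tb)\big((-1)^{t_i}-(-1)^{t_{i+1}}\big)\big((-1)^{t^-}-(-1)^{t^+}\big)\prod_SF_S=0 .
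\end{equation}

\subsection{Proof of Theorem \ref{B}}

\begin{lemm}\label{cstar}
The function $c^*$ satisfies the balance conditions of Definition \ref{def} for all factorizations $uvu'$ supported on $L,I,R$.
\end{lemm}

\begin{proof}
The products $\prod_{j\in E_S}g_{\theta_j}$ are a basis of the functions of $\tau\in(\mathbb Z/2)^{E_S}$. So the $F_S$ span a hyperplane. They are all orthogonal to the function
\[
d_S(\tau)=1\quad(\tau\ne0),\qquad d_S(0)=1-2^{q(S)+|E_S|},
\]
which has no zeros. Therefore:
\begin{center}
$(\dagger)$\quad a function orthogonal to all $F_S$ is a multiple of $d_S$, and it is zero if it has a zero.
\end{center}
For $S=I$, the vector $\tau$ determines the labels on $S$ up to the flip. For the other components it determines them exactly.

Write $\Delta^*$ for the differences of $c^*$. The summand of \eqref{eq:test} vanishes when $\tau_{j_0}=0$. So $(\dagger)$, applied to $I$ and to every choice of $i$, gives
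\begin{equation}\label{eq:test2}
\sum_{u,u'}\Delta^*(u,v,u')\big((-1)^{t^-}-(-1)^{t^+}\big)\prod_{S\ne I}F_S=0
\end{equation}
for each $v$ containing both labels. We go through the alternatives of (F3).
\begin{itemize}
\item[$\cdot$] \textit{$L$ and $R$ are nonempty, and $uu'$ contains both labels.} In the ordinary variant, the summand vanishes when $t_p=t_{p'}$. By $(\dagger)$, $\Delta^*=0$ whenever $t_p\ne t_{p'}$. This holds for some choice of $p,p'$.
\item[$\cdot$] \textit{$L$ is even, possibly empty, and $u'$ contains the label $1$.} Choose $p'$ with label $1$, and use the early variant if $L$ is nonempty. The summand vanishes when $t_{p'}=0$, so $(\dagger)$ for $R$ isolates $u'$. If $L$ is empty we are done. Otherwise $u\mapsto\Delta^*(u,v,u')$ is orthogonal to all $F_L$. It vanishes when all labels of $u$ are $0$, by the previous case. So it is zero.
\item[$\cdot$] \textit{$R$ is empty.} If $L$ is empty, \eqref{eq:test2} says that $\Delta^*=0$. Otherwise $(-1)^{t_p}\Delta^*(u,v,\emptyset)$ is a multiple of $d_L$ for each $p\in L$. As a function of the labels, $d_L$ does not depend on $p$. If $|L|\ge2$, two choices of $p$ force $\Delta^*=0$. If $|L|=1$, we get \eqref{eq:exc} with $k=l_1$. If moreover $l_1$ is odd, the early variant gives the same relation with the opposite sign, so $\Delta^*=0$.\qedhere
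\end{itemize}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
(a) In view of Theorem \ref{A}, we must show that $Z(c)\in\HH^1+\FF_{r-1}$ implies that $c$ is balanced. For $r=1$ there is no condition. For $n=r\ge2$ the only contraction is $\kk$ itself, so $c^*$ is a nonzero multiple of $c$. Lemma \ref{cstar} concludes.

(b) Flip-invariance of $c_\kk$ does not depend on $\kk$, and it is a separate condition on each contraction. The first assertion is Theorem \ref{A}. For the second, let $n$ be the largest depth in which flip-invariance fails. By Theorem \ref{A} we may discard the terms of larger depth. So if $\kk$ is spread and $Z(c_\kk)$ is unramified, Lemma \ref{cstar} applies to the depth $n$ part.

Take a factorization at which flip-invariance fails. We claim that $\Delta^*\ne0$ there for almost all $\kk$. This is clear if $|I|\ge3$. If $|I|=2$, then by \eqref{eq:cstar} $\Delta^*$ is a fixed nontrivial combination of binomials $\binom Nb$, with $N=q(I)$. For two of them, $b-b'$ and $b+b'-N$ are differences of sums over distinct intervals of $\kk$. For almost all $\kk$ both exceed $|\kk|^{2/3}$ in absolute value. The larger binomial divided by the smaller one then tends to infinity with $|\kk|$. So one term dominates, which proves the claim.

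This contradicts Lemma \ref{cstar}, unless the factorization is exceptional. In that case the two values of $\Delta^*$ in \eqref{eq:exc} are not both zero, and they depend only on the entries of $\kk$ inside $I$. So \eqref{eq:exc} determines $l_1$ from these entries. The indices for which this happens have density zero.
\end{proof}

\section{Classifications}

\subsection{Single Euler sums}

\begin{coro}
Fix signs $\ee$ and the parities of $k_1,\dots,k_r\ge2$. Consider the condition:
\begin{itemize}
\item[(H)] the product of the signs is $+1$ on every interval of at least three entries, and on every two adjacent entries of the same parity.
\end{itemize}
If (H) holds, $\zeta^\mm(\kk;\ee)$ is unramified for all $\kk$. Otherwise it is ramified for almost all $\kk$. For $r\ge5$, (H) holds only when all signs are $+1$.
\end{coro}

\begin{proof}
We have $2^r\zeta^\mm(\kk;\ee)=\sum(-1)^{r-\operatorname{depth}\lb}\zeta^{\sharp,\mm}(\lb;\ee')$, summed over contractions \cite[\S3.1]{Gl}. So the coefficient function on $\lb$ is a nonzero multiple of $\prod(\epsilon_i')^{t_i}$. A flip multiplies it by the product of the signs on the flipped interval. Every even interval with at least two entries is flippable for some labelling. An interval of $\kk$ with at least three entries can be contracted to two entries or to three, and one of the results is even. So flip-invariance is (H), and Theorem \ref{B}(b) applies. For $r\ge5$, comparing intervals of lengths $3$ and $4$ shows that all signs are $+1$.
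\end{proof}

\noindent\texttt{Nota Bene}: Apart from MZV, (H) gives exactly the patterns of \cite[Theorem D.1]{Gl} which do not require equal entries. In depth $4$, for instance, they are $(k_1,\overline{k_2},\overline{k_3},k_4)$ with $k_1+k_2$ and $k_3+k_4$ odd. The new part is that no other pattern occurs, in any depth.

\subsection{Sums with prescribed parities}

The motivic \textit{mixed value} $M(\kk;\tb)=\sum_{\ee}\prod\epsilon_i^{t_i}\zeta^\mm(\kk;\ee)$ is $2^r$ times the nested sum restricted to $n_i\equiv t_i$. Xu and Zhao \cite{XZ3} classified the unramified ones in depth at most $3$.

\begin{coro}
If $r\ge4$ and $\tb$ is not constant, $M(\kk;\tb)$ is ramified for almost all $\kk$.
\end{coro}

\begin{proof}
$M(w)$ is the alternating sum of the $M^\sharp(w')$, over the contractions $w'$ of $w$ which merge only equal labels. By Theorem \ref{B}(b), it is enough to find one $w'$ with a flippable factorization. If two adjacent labels are equal, either $w$ or the word obtained by merging them is even, and the whole word can be flipped. Suppose that the labels alternate. If some suffix with at least two letters is even, it can be flipped. Otherwise $k_1,\dots,k_{r-2}$ are odd, and the first two letters can be flipped.
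\end{proof}

\subsection{Three families}

\begin{coro}
Let $\kk$ be $C(r)$-spread, and suppose that its number of even entries is even and at least $6$. If a combination of the $2^r$ sums $\zeta^\mm(\kk;\ee)$ lies in $\HH^1+\FF_{r-1}$, then modulo $\FF_{r-1}$ it is a combination of
\[
\zeta^\mm(\kk),\qquad M(\kk;1,\dots,1),\qquad\zeta^{\sharp,\mm}\big(\kk;(-1)^{k_1-1},\dots,(-1)^{k_r-1}\big).
\]
\end{coro}

\begin{proof}
Give each point $j\in\{0,\dots,r\}$ the \textit{colour} $\sum_{i\le j}(k_i-1)\bmod2$. The points $0$ and $r$ have colour $0$. An interval $(p,p']$ is even exactly when $p$ and $p'$ have the same colour. Put a \textit{token} at each interior point $j$ with $t_j\ne t_{j+1}$. Flipping $(p,p']$ toggles the tokens at those of $p,p'$ which are interior. Condition (F2) asks for a token strictly between them.

A nonconstant labelling can be flipped entirely, so only its set of tokens matters. An interior point $z$ of colour $0$ can be toggled whenever there is another token. Indeed, we flip $(z,r]$ or $(0,z]$; in the second case we first flip the whole word if (F3) requires it.

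By hypothesis there are two interior points $z,z'$ of colour $0$, with points of colour $1$ on both sides of $z$. Put a token at $z$. All other tokens of colour $0$ can now be changed freely. Let $p<z<p'$ have colour $1$. Condition (F3) holds for $(p,p']$ if there is a token outside $[p,p']$, or an odd number of tokens in $[p,p']$. We can arrange this by toggling $z'$. These pairs $(p,p')$ generate all changes of an even number of tokens of colour $1$.

None of the flips used is exceptional. So on nonconstant labellings, a balanced function depends only on the parity of the number of tokens of colour $1$, which is $\sum(k_i-1)t_i$. It is therefore a combination of the constant function, the character $(-1)^{\sum(k_i-1)t_i}$, and the indicators of the two constant labellings. The labelling $(0,\dots,0)$ gives a multiple of $\zeta^\mm(\kk)$ modulo $\FF_{r-1}$, by the distribution relation. Theorem \ref{B}(a) concludes.
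\end{proof}

\end{document}
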